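\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The virial expansion for trapped fluids to all orders in the inverse size of the trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the grand potential of a classical, Bose or Fermi fluid in a smooth trap of size $L$, to all orders in $1/L$ and with proven error bounds. The leading term is the known virial expansion of the thermodynamic limit, that is, the local density approximation. For rapidly decaying interactions the corrections go in powers of $L^{-2}$, and each one is again a convergent virial series. For analytic traps and exponentially decaying interactions, a suitable truncation has an error exponentially small in $L$. The expansion continues beyond the radius of convergence of the virial series, to any simply connected region that contains zero fugacity and no Yang--Lee zeros. For classical repulsive fluids this enlarges the range of fugacities by at least a factor $e$. We show that for hard spheres the series in $1/L$ diverges factorially at almost every fugacity in that range. For power-law interactions we find the first nonlocal term, which for van der Waals forces is of order $L^0$. We also give the corrections to the generalized pressure and to the equation of state.
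\end{abstract}

\maketitle

\section{Introduction.}

Experiments on ultracold gases take place in traps of finite size, while their thermodynamics is usually computed for an infinitely wide trap. Sandoval-Figueroa and Romero-Roch\'{\i}n \cite{SR} gave the virial expansion in that limit for an arbitrary confining potential. For a potential $V(r/L)$ in $d$ dimensions, with generalized volume ${\cal V}=L^d$, their result is
\begin{equation}
-\beta\Omega\simeq{\cal V}\sum_{n\ge1}b_n\,\zeta(n\beta)\,z^n,\qquad \zeta(\beta)=\int e^{-\beta V(x)}dx. \label{SR}
\end{equation}
Here $z=e^{\beta\mu}$, and $\sum b_nz^n$ is $\beta$ times the pressure of the uniform fluid. Equation (\ref{SR}) is the series form of the local density approximation (LDA). It was derived order by order in $z$, by evaluating the trap at the center of mass of each cluster, and it carries no estimate of the error.

The purpose of this article is to determine what Eq.~(\ref{SR}) leaves out. We prove that it is the first term of a complete expansion,
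\begin{equation}
-\beta\Omega\sim L^dF_0(z)+L^{d-2}F_2(z)+L^{d-4}F_4(z)+\cdots, \label{intro}
\end{equation}
for classical and quantum fluids, with hard cores and attractive forces allowed. For analytic traps and exponentially decaying forces, it gives $\Omega$ up to an error $e^{-cL}$. It stays valid where the series (\ref{SR}) diverges, provided the partition function has no zeros. We also find two limits to it: the series (\ref{intro}) diverges already for hard spheres, and a power-law tail adds a term that no gradient expansion contains.

The LDA was proved long ago, without a rate, for classical \cite{Garrod,MPI} and quantum \cite{MPII} systems. Jex, Lewin and Madsen \cite{JLM} obtained a rate for classical fluids with a prescribed smooth density profile. Their relative error is $O(L^{-\gamma})$ for any $\gamma<2/7$, at all densities, and they remark that the inhomogeneous virial series of Ref.~\cite{JKT} should give better bounds at low density. Gradient corrections have a long history as formal series \cite{WK,LP,Evans,Riggio}. In harmonic traps the frequency dependence of the first few virial coefficients has been computed \cite{Liu,Hou}. For rigid walls, boundary terms have been derived rigorously from the cluster expansion \cite{CD,PZ}. We know of no earlier proof of Eq.~(\ref{intro}) for interacting fluids in the continuum, of its exponential accuracy, or of its continuation. Unlike those of Refs.~\cite{Garrod,MPI,MPII,JLM}, our results do not cover phase transitions.

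Section II describes the system. Section III derives the expansion at small fugacity, and Section IV continues it. Section V gives the generalized pressure, and Section VI treats the divergence and the power-law tails. The longer estimates are in the Appendices.

\section{Generalized volume and the limit of large traps.}

We consider identical spinless particles of mass $m$ in $\mathbb R^d$, with Hamiltonian
\begin{equation}
H_N=\sum_{a=1}^N\frac{p_a^2}{2m}+\sum_{a<b}u(r_a-r_b)+\sum_{a=1}^NV(\epsilon r_a),\qquad L=1/|\epsilon| .
\end{equation}
The temperature and the shape $V$ of the trap are fixed, and $\lambda=(2\pi\hbar^2\beta/m)^{1/2}$. For singular $u$, the operator $e^{-\beta H_N}$ is the one given by the Feynman--Kac formula. We write $\Xi=e^{-\beta\Omega}$ for the grand partition function and study
\begin{equation}
F(\epsilon,z)=|\epsilon|^d\ln\Xi .
\end{equation}

Throughout, $u:\mathbb R^d\to\mathbb R\cup\{+\infty\}$ is even, measurable and stable, that is, $\sum_{a<b}u(r_a-r_b)\ge-BN$ for some $B\ge0$. It is also integrable outside a ball of radius $\sigma>0$. Faster decay is expressed by the conditions
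\begin{itemize}
\item[(U$_k$)] $\int_{|r|>\sigma}|r|^k|u|\,dr<\infty$;
\item[(U$_a$)] $\int_{|r|>\sigma}e^{\delta|r|}|u|\,dr<\infty$ for some $\delta>0$.
\end{itemize}
The trap always satisfies $V\ge0$ and $\zeta(\beta/2)<\infty$. Its regularity is expressed by
\begin{itemize}
\item[(V$_k$)] $V\in C^k$, and $|(v\cdot\nabla)^sV|\le A_s(1+V)$ for all unit vectors $v$ and $1\le s\le k$;
\item[(V$_a$)] (V$_k$) holds for all $k$, with $A_s=s!A^s$;
\item[(V$_L$)] $V$ is locally Lipschitz, and $|\nabla V|\le A(1+V)$ almost everywhere.
\end{itemize}
Harmonic traps of any anisotropy satisfy (V$_a$), and so do sums of even powers of the coordinates. The quadrupolar trap $(\sum\alpha_i^2x_i^2)^{1/2}$ and the power laws $\sum|x_i|^{\alpha_i}$ with $\alpha_i\ge1$ satisfy (V$_L$). The letters $C$ and $c$ denote positive constants that do not depend on $L$ and may change from line to line.

The ideal quantum gas shows what to expect. With $\eta=1$ for bosons, $\eta=-1$ for fermions, and an isotropic harmonic trap of frequency $\omega\propto1/L$,
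\begin{equation}
\ln\Xi=\sum_{n\ge1}\frac{\eta^{n-1}z^n}{n\,[2\sinh(n\beta\hbar\omega/2)]^d}. \label{ideal}
\end{equation}
Each term of $F$ is an even and smooth function of $\epsilon$, but the $n$th term has poles at a distance of order $1/n$ from $\epsilon=0$. We should therefore look for smoothness in $\epsilon$ rather than analyticity.

\section{Virial expansion at finite generalized volume.}

We use Ginibre's representation of the quantum gas as a gas of loops \cite{Ginibre,PU}. A loop $X$ with $j$ legs is a closed path on the time interval $[0,j\beta]$. Its legs are $X_l(t)=X(t+l\beta)$, with $0\le t\le\beta$ and $0\le l<j$. Let $W^t_{xy}$ be the Wiener measure on paths from $x$ to $y$, whose total mass is the free heat kernel. Loops that start at the origin have the measure
\begin{equation}
{\cal L}_0=\sum_{j\ge1}\frac{\eta^{j-1}}{j}\,W^{j\beta}_{00}.
\end{equation}
The measure ${\cal L}$ is obtained by also integrating over the starting point. The energy $U(X,X')$ is the sum of $\int_0^\beta u(X_l-X'_{l'})dt$ over the legs of two loops, and $U(X)$ is the same sum over pairs of distinct legs of one loop. A classical fluid is the case in which ${\cal L}_0$ gives the mass $\lambda^{-d}$ to the constant loop with $j=1$. In all three cases, as a power series in $z$,
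\begin{equation}
\Xi=\sum_{p\ge0}\frac1{p!}\int\prod_{a=1}^p{\cal L}(dX_a)\,z^{j_a}e^{-U(X_a)-\int_0^{j_a\beta}V(\epsilon X_a)dt}\prod_{a<b}e^{-U(X_a,X_b)} .
\end{equation}
The logarithm is given by the same expression, with $p\ge1$ and the last product replaced by the Ursell function
\begin{equation}
\varphi=\sum_{\text{connected graphs}}\ \prod_{\text{bonds }ab}f_{ab},\qquad f_{ab}=e^{-U(X_a,X_b)}-1 .
\end{equation}

A cluster of $n$ particles is a sequence $\gamma=(X_1,\dots,X_p)$ with $\sum j_a=n$ and $X_1(0)=0$. On these clusters we define the signed measure
\begin{equation}
dM_n=\frac{\varphi}{p!}\prod_ae^{-U(X_a)}\ {\cal L}_0(dX_1){\cal L}(dX_2)\cdots{\cal L}(dX_p),
\end{equation}
summed over $p$. It does not depend on the trap, and its total mass is $b_n$. The trap sees a cluster only through its occupation measure $\nu=\sum_a\int_0^{j_a\beta}\delta_{X_a(t)}dt$, which has mass $n\beta$. We write $D$ for the diameter of the support of $\nu$. Integrating over the position of the cluster gives the exact formula
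\begin{equation}
F(\epsilon,z)=\sum_{n\ge1}z^n\int\Phi_\gamma(\epsilon)\,dM_n,\qquad
\Phi_\gamma(\epsilon)=\int dx\,\exp\Big[-\int V(x+\epsilon y)\,\nu(dy)\Big]. \label{exact}
\end{equation}
The right side also makes sense at $\epsilon=0$. There $\Phi_\gamma(0)=\zeta(n\beta)$, and we recover Eq.~(\ref{SR}). Since $M_n$ is invariant under $X\to-X$, the function $F$ is even in $\epsilon$.

Two sets of bounds are needed. The first says that large clusters are rare. In Appendix A we find a radius $z_0>0$, independent of the trap, such that for every $z_1<z_0$
\begin{align}
&\sum_nz_1^n\int(1+D)^k\,d|M_n|<\infty&&\text{under (U$_k$)},\label{Mk}\\
&\sum_nz_1^n\int e^{\delta D}\,d|M_n|<\infty\quad\text{for some }\delta>0&&\text{under (U$_a$)}.\label{Ma}
\end{align}
The second concerns the trap. In Appendix B we show that $0\le\Phi_\gamma\le\zeta(n\beta)$ and that, for all real $\epsilon$, the derivatives below exist, are continuous, and satisfy
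\begin{align}
&|\Phi^{(s)}_\gamma(\epsilon)|\le C_s\,(nD)^s,\quad s\le k,&&\text{under (V$_k$)},\label{Pk}\\
&|\Phi^{(s)}_\gamma(\epsilon)|\le C_\theta^{s+1}s!\,D^se^{\theta n},\quad\text{any }\theta>0,&&\text{under (V$_a$)}.\label{Pa}
\end{align}

Thus the series (\ref{exact}) converges absolutely for $|z|<z_0$, and its exponential is $\Xi$. Powers of $n$, and the factor $e^{\theta n}$ with small $\theta$, are absorbed by increasing $z_1$ slightly. By Eqs.~(\ref{Mk}) and (\ref{Pk}) we may differentiate Eq.~(\ref{exact}) $k$ times under the sum and the integral. The Taylor coefficients at $\epsilon=0$ are
\begin{equation}
F_s(z)=\frac1{s!}\sum_{n\ge1}z^n\int\Phi_\gamma^{(s)}(0)\,dM_n, \label{Fs}
\end{equation}
and they vanish for odd $s$. Each term of this series is a finite sum of products of two factors. One is a moment of the cluster, the same for all traps. The other is the integral of $e^{-n\beta V}$ times derivatives of $V$.

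In the analytic case, Eqs.~(\ref{Ma}) and (\ref{Pa}), together with $D^s\le s!\,\delta^{-s}e^{\delta D}$, give
\begin{equation}
|\partial_\epsilon^sF(\epsilon,z)|\le C^{s+1}(s!)^2,\qquad s\ge0. \label{Gevrey}
\end{equation}
The Taylor remainder of order $s$ is then at most $C^{s+1}s!L^{-s}$. This is at most $Ce^{-s}$ as long as $s\le L/(eC)$, so we may take $s$ proportional to $L$.

The first correction needs less regularity. Under (V$_L$), Appendix B shows that $0\le\Phi_\gamma(0)-\Phi_\gamma(\epsilon)\le C(n\epsilon D)^2$ and that
\begin{equation}
\lim_{\epsilon\to0}\frac{\Phi_\gamma(0)-\Phi_\gamma(\epsilon)}{\epsilon^2}=\frac14\int dx\,e^{-n\beta V}\iint[(y-y')\cdot\nabla V(x)]^2\,\nu(dy)\nu(dy'). \label{Plip}
\end{equation}
Under (U$_2$), dominated convergence carries this limit through Eq.~(\ref{exact}). If $u$ is rotationally invariant, so is $M_n$, and we obtain
\begin{equation}
F_2(z)=-\sum_{n\ge1}c_n\,\zeta_2(n\beta)\,z^n,\qquad \zeta_2(n\beta)=\beta^2\int|\nabla V|^2e^{-n\beta V}dx, \label{F2}
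\end{equation}
where
\begin{equation}
c_n=\frac1{4d\beta^2}\int dM_n\iint|y-y'|^2\,\nu(dy)\nu(dy'). \label{cn}
\end{equation}
We have proved the following.

\medskip
\noindent{\bf Result 1.} {\it For classical, Bose and Fermi fluids, the following hold uniformly in $|z|\le z_1<z_0$ as $L\to\infty$.

(a) Under (U$_k$) and (V$_k$), $F$ is a $C^k$ function of $\epsilon\in\mathbb R$ with bounded derivatives, and
\begin{equation}
-\beta\Omega=\sum_{0\le2i\le k}L^{d-2i}F_{2i}(z)+o(L^{d-k}). \label{main}
\end{equation}
The $F_{2i}$ are the convergent series (\ref{Fs}).

(b) Under (U$_a$) and (V$_a$), Eq.~(\ref{Gevrey}) holds, and there are $c,c'>0$ such that
\begin{equation}
-\beta\Omega=\sum_{0\le2i<cL}L^{d-2i}F_{2i}(z)+O(e^{-c'L}). \label{expo}
\end{equation}

(c) Under (U$_2$) and (V$_L$), for rotationally invariant $u$, Eq.~(\ref{main}) holds with $k=2$ and with $F_2$ given by Eq.~(\ref{F2}).}
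\medskip

As a check, consider the ideal quantum gas. A cluster is then a single loop, and the variance of the Brownian bridge gives $c_n=b_nn^3\lambda^2/48\pi$. In a harmonic trap the $n$th term of Eq.~(\ref{SR}) is therefore multiplied by $1-d(n\beta\hbar\omega)^2/24$, in agreement with Eq.~(\ref{ideal}). The term $n=1$ is the Wigner--Kirkwood correction \cite{WK}.

\section{Continuation beyond the radius of convergence.}

The radius of convergence of the virial series is often set by a singularity at unphysical values of $z$. We now show that Result 1 is not limited by it. Let $G$ be a bounded, simply connected, open subset of $\mathbb C$ that contains $0$. Following Yang and Lee \cite{YL}, we assume that there are $\epsilon_0,H>0$ such that
\begin{equation}
\Xi\text{ is analytic in }G\quad\text{and}\quad 0<|\Xi|\le e^{HL^d}\text{ in }G,\qquad\text{for }0<|\epsilon|\le\epsilon_0. \label{Z}
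\end{equation}
For classical and Fermi fluids only the absence of zeros is an assumption. Indeed, stability and comparison with the ideal gas give $|\Xi|\le\exp[|z|e^{\beta B}\lambda^{-d}\zeta(\beta)L^d]$ for all $z$. We also assume (U$_k$) and (V$_k$) for every $k$.

We use a conformal map to carry information from small $z$ to all of $G$, as is done in Refs.~\cite{Barvinok,Regts} for other purposes. The difficulty here is that Eq.~(\ref{Z}) says nothing about derivatives in $\epsilon$. Let $z=\phi(w)$ map the unit disc conformally onto $G$, with $\phi(0)=0$, and write
\begin{equation}
F(\epsilon,\phi(w))=\sum_{l\ge1}\chi_l(\epsilon)\,w^l . \label{chi}
\end{equation}
Choose $0<t<1$ such that $\phi$ maps $|w|\le t$ into a disc $|z|\le z_1<z_0$. By Cauchy's formula on $|w|=t$ and Result 1, $\chi_l$ is a smooth function on $\mathbb R$, and
\begin{equation}
|\chi_l^{(K)}|\le t^{-l}B_K,\qquad B_K=\sup_{\epsilon\in\mathbb R,\,|z|\le z_1}|\partial_\epsilon^KF|<\infty. \label{chi1}
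\end{equation}
On the other hand, ${\rm Re}\,F\le H$ in $G$ and $F(\epsilon,0)=0$. Carath\'eodory's inequality for Taylor coefficients then gives
\begin{equation}
|\chi_l(\epsilon)|\le2H,\qquad|\epsilon|\le\epsilon_0, \label{chi2}
\end{equation}
where $\epsilon=0$ is included by continuity.

We combine these two bounds through an inequality of Landau--Kolmogorov type. Suppose that $|\chi|\le2H$ and $|\chi^{(K)}|\le2HK!\,h^{-K}$ on $[\epsilon-h,\epsilon+h]$. Then
\begin{equation}
|\chi^{(s)}(\epsilon)|\le4H\,(eK/h)^s,\qquad1\le s<K. \label{LK}
\end{equation}
To see this, let $P(\tau)$ be the Taylor polynomial of $\chi(\epsilon+h\tau)$ of degree $K-1$. It is bounded by $4H$ on $[-1,1]$. Bernstein's inequality for polynomials gives, for complex $\tau$,
\begin{equation}
|P(\tau)|\le4H\big(|\tau|+\sqrt{1+|\tau|^2}\big)^K\le4He^{K|\tau|}.
\end{equation}
Cauchy's estimate on the circle $|\tau|=s/K$ now yields Eq.~(\ref{LK}).

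Fix $s\ge1$ and $0<w_1<1$, and let $|\epsilon|\le\epsilon_0/2$. Choose $K>s$ so large that $t^{-s/K}w_1<1$. Take $h=h_0t^{l/K}$, where $h_0\le\epsilon_0/2$ is so small that $B_K\le2HK!\,h_0^{-K}$. By Eqs.~(\ref{chi1}) and (\ref{chi2}) we may apply Eq.~(\ref{LK}), and we find
\begin{equation}
|\chi_l^{(s)}(\epsilon)|\le C\,t^{-ls/K},
\end{equation}
with $C$ independent of $l$. The series (\ref{chi}), differentiated $s$ times in $\epsilon$, therefore converges uniformly for $|w|\le w_1$. Since $s$ and $w_1$ are arbitrary, $F$ is smooth in $\epsilon$ for every $z\in G$.

In the analytic case we let $K$ grow with $l$, taking $K=l+s$ and $h=c/K$. By Eq.~(\ref{Gevrey}), $t^{-l}B_K\le C\,K!\,(CK/t)^K$. For small $c$, independent of $l$ and $s$, this is at most $2HK!\,h^{-K}$, and also $h\le\epsilon_0/2$. Hence
\begin{equation}
\sum_lw_1^l\,|\chi_l^{(s)}(\epsilon)|\le4H(e/c)^s\sum_l(l+s)^{2s}w_1^l\le C^{s+1}(2s)!\,.
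\end{equation}
Since $(2s)!\le4^s(s!)^2$, this is again Eq.~(\ref{Gevrey}).

\medskip
\noindent{\bf Result 2.} {\it Assume Eq.~(\ref{Z}), and (U$_k$) and (V$_k$) for all $k$. Then every $F_{2i}$ continues analytically to $G$, and $F$ is $C^\infty$ in $\epsilon$ for $|\epsilon|\le\epsilon_0/2$. Equation (\ref{main}) holds for every $k$, uniformly on compact subsets of $G$. Under (U$_a$) and (V$_a$), so do Eq.~(\ref{expo}) and, for $|\epsilon|\le\epsilon_0/2$, Eq.~(\ref{Gevrey}).}
\medskip

For classical repulsive fluids the hypothesis can be verified. Let $u\ge0$ and $C_u=\int(1-e^{-\beta u})dr$. Michelen and Perkins \cite{MiP} proved that every interval $[0,a]$ with $a<e/C_u$ has a complex $\delta$-neighborhood ${\cal N}$ with the following property. The partition function in any bounded region is nonzero for every measurable position-dependent activity with values in ${\cal N}$.

The set ${\cal N}$ is convex and contains $0$. So if $z\lambda^{-d}\in{\cal N}$, the activity $z\lambda^{-d}e^{-\beta V(\epsilon r)}$ takes values in ${\cal N}$. Let the region increase to $\mathbb R^d$ and apply Hurwitz's theorem, recalling that $\Xi=1$ at $z=0$. We obtain Eq.~(\ref{Z}) with $G=\lambda^d{\cal N}$. Result 2 thus holds for all
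\begin{equation}
0<z<e\lambda^d/C_u . \label{range}
\end{equation}
By comparison, the radius of convergence of $\sum b_nz^n$ is at most $\lambda^d/C_u$ \cite{Groeneveld,Penrose}. If $\min V=0$, then $\zeta(n\beta)^{1/n}\to1$, and the series (\ref{SR}) has the same radius. The range has therefore grown by at least a factor $e$.

\section{Generalized pressure and equation of state at finite volume.}

In this section $u$ is rotationally invariant, (U$_2$) and (V$_2$) hold, and $|z|<z_0$. The formulas written in terms of $F_0$ and $F_2$ also hold wherever Result 2 applies. The generalized pressure of Ref.~\cite{SR} is ${\cal P}=-(\partial\Omega/\partial{\cal V})_{T,\mu}$. We have control of the derivatives of $F$, so we may differentiate the expansion:
\begin{equation}
\beta{\cal P}=F-\frac\epsilon d\,\partial_\epsilon F=F_0+\Big(1-\frac2d\Big)\frac{F_2}{L^2}+o(L^{-2}).
\end{equation}
In two dimensions the $L^{-2}$ correction to ${\cal P}(\mu,T)$ vanishes for every fluid and trap considered here. In any dimension the Euler relation $\Omega=-{\cal PV}$ acquires the correction
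\begin{equation}
\Omega+{\cal PV}=-\frac{2}{d\beta}\,L^{d-2}F_2+o(L^{d-2}).
\end{equation}

The equation of state follows by eliminating $z$ with $N/{\cal V}=z\,\partial_zF$. For a classical fluid, with $f=e^{-\beta u}-1$, Eq.~(\ref{cn}) gives $c_1=0$ and $c_2=\int r^2f\,dr/(4d\lambda^{2d})$. The coefficient of $(N/{\cal V})^2$ in $\beta{\cal P}$ is then
\begin{equation}
-\frac1{2\zeta(\beta)^2}\left[\zeta(2\beta)\int f\,dr-\frac{d+2}{2d^2L^2}\,\zeta_2(2\beta)\int r^2f\,dr\right]+o(L^{-2}).
\end{equation}
The first term is the one found in Ref.~\cite{SR}.

Like the $b_n$, the $c_n$ are properties of the uniform fluid, so they can be read off from any one trap. For an isotropic harmonic trap of frequency $\omega$, the coefficient of $z^n$ in $\ln\Xi$ is
\begin{equation}
\Big(\frac{2\pi}{n\beta m\omega^2}\Big)^{d/2}\Big[b_n-\frac{d\beta m\omega^2}{n}\,c_n+o(\omega^2)\Big].
\end{equation}
A few-body calculation in a harmonic trap therefore fixes the leading correction to the same virial term in every trap satisfying (V$_L$), including the quadrupolar one.

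\section{A comment on the limits of the gradient expansion.}

We first show that the factorial growth allowed by Eq.~(\ref{Gevrey}) really occurs. Take a classical fluid with $u\ge0$ of finite range and not zero almost everywhere, and let $V=|x|^2/2$. For a cluster at positions $y_1,\dots,y_n$, a Gaussian integral gives
\begin{equation}
\Phi_\gamma(\epsilon)=\zeta(n\beta)\,e^{-\beta\epsilon^2Q/2},\qquad Q=\frac1n\sum_{a<b}|y_a-y_b|^2 .
\end{equation}
For $u\ge0$ the Ursell function has the sign $(-1)^{n-1}$ \cite{Groeneveld,Penrose}. The coefficient of $z^n$ in $F_{2i}$ therefore has modulus
\begin{equation}
\zeta(n\beta)\,\frac{(\beta/2)^i}{i!}\int Q^i\,d|M_n| ,
\end{equation}
and any subset of clusters gives a lower bound.

Let $R>0$ be the essential supremum of the first coordinate $r^1$ on the set where $u\ne0$. Keep the clusters whose first coordinates, once sorted, increase by more than $R/2$ at each step. Almost everywhere on this set only consecutive particles interact, so $\varphi$ is the product of their $n-1$ Mayer functions. The $n!$ orderings cancel the factor $1/n!$ in $M_n$. These chains thus have mass $\lambda^{-dn}J^{n-1}$, where $J=\int_{r^1>R/2}|f|\,dr>0$. They also satisfy $Q\ge R^2n(n^2-1)/48$.

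Take $n=2i$. The coefficient of $z^{2i}$ in $F_{2i}$ then has modulus at least $c^ii^{3i}/i!\ge(c/4)^i(2i)!$. For $\psi_i=F_{2i}/(2i)!$, Cauchy's estimate gives
\begin{equation}
\sup_{|z|=z_1}|\psi_i|\ge(c\,z_1^2)^i\qquad\text{for every }z_1<z_0. \label{lower}
\end{equation}

We now pass to physical fugacities. Fix $z_2<e\lambda^d/C_u$. By Result 2, $|\psi_i|\le C^i$ for $i\ge1$ on a convex complex neighborhood $G'$ of $[0,z_2]$. Suppose that $|\psi_i|^{1/i}\to0$ on a subset of $(0,z_2)$ of positive length. By Egorov's theorem the convergence is uniform on a compact subset ${\cal E}$ of positive length, and hence of positive capacity. For small $z_1$, the two-constants theorem \cite{Ransford} in $G'\setminus{\cal E}$ gives a $\theta>0$, independent of $i$, such that
\begin{equation}
\sup_{|z|=z_1}|\psi_i|\le\big(\sup_{\cal E}|\psi_i|\big)^{\theta}\big(\sup_{G'}|\psi_i|\big)^{1-\theta}.
\end{equation}
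The $i$th root of the right side tends to zero, which contradicts Eq.~(\ref{lower}).

\medskip
\noindent{\bf Result 3.} {\it For a classical fluid with a nonzero repulsive interaction of finite range in the harmonic trap $V=|x|^2/2$, and for almost every $z$ in the range (\ref{range}),
\begin{equation}
0<\limsup_{i\to\infty}\big(|F_{2i}(z)|/(2i)!\big)^{1/i}<\infty .
\end{equation}
At these fugacities the series (\ref{intro}) diverges for every $L$.}
\medskip

The second limit comes from the tail of the interaction. Suppose that
\begin{equation}
|r|^{d+\alpha}u(r)\to-\kappa\qquad\text{as }|r|\to\infty, \label{tail}
\end{equation}
where $\alpha>0$ is not an even integer. Let $k\ge0$ be the largest even integer below $\alpha$. Then (U$_k$) holds, but for $\kappa\ne0$ the condition (U$_{k+2}$) fails. Such tails are known to govern the decay of correlations in uniform classical fluids \cite{EGM,BGM}. In a trap, their effect comes from pairs of small clusters joined by one bond of length of order $L$. It is expressed through the LDA density profile and its autocorrelation,
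\begin{equation}
\rho(x)=\sum_nnb_nz^ne^{-n\beta V(x)},\qquad{\cal C}(y)=\int\rho(x)\rho(x+y)\,dx .
\end{equation}
Let ${\cal C}_k$ be the Taylor polynomial of ${\cal C}$ of degree $k$ at the origin. Appendix C proves the following.

\medskip
\noindent{\bf Result 4.} {\it Assume Eq.~(\ref{tail}) and (V$_{k+2}$). For classical, Bose and Fermi fluids and $|z|<z_0$,
\begin{equation}
-\beta\Omega=\sum_{0\le2i\le k}L^{d-2i}F_{2i}(z)+L^{d-\alpha}\,\frac{\beta\kappa}2\int\frac{{\cal C}(y)-{\cal C}_k(y)}{|y|^{d+\alpha}}\,dy+o(L^{d-\alpha}). \label{nonlocal}
\end{equation}}
\medskip

For real $z$, the Fourier transform of $|y|^{-d-\alpha}$ \cite{GS} turns the integral into
\begin{equation}
\frac{\pi^{d/2}\,\Gamma(-\alpha/2)}{2^\alpha\,\Gamma((d+\alpha)/2)}\int|\xi|^\alpha|\hat\rho(\xi)|^2\frac{d\xi}{(2\pi)^d},
\end{equation}
which is nonzero for $z>0$. If $\alpha<2$ and $\kappa\neq0$, this nonlocal term is the leading correction to Eq.~(\ref{SR}). For van der Waals forces in three dimensions, $u\sim-C_6/r^6$, we obtain the grand potential up to an error that tends to zero:
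\begin{equation}
-\beta\Omega=L^3F_0+LF_2+\frac{\pi^2\beta C_6}{24}\int|\xi|^3|\hat\rho(\xi)|^2\frac{d\xi}{(2\pi)^3}+o(1).
\end{equation}

\section{Final Remarks}

The virial expansion (\ref{SR}) is the value at $\epsilon=0$ of a function that is smooth in the inverse size of the trap. Its derivatives separate, as Eq.~(\ref{SR}) does, into coefficients of the uniform fluid and one-body integrals over the trap.

Some questions remain open. We have not optimized $z_0$. For interacting quantum fluids, and for classical fluids with attraction, the statements beyond $z_0$ are conditional on Eq.~(\ref{Z}). Rigid walls and zero-range forces are outside our hypotheses, and Result 4 is proved only for $|z|<z_0$. Finally, nothing here applies to a cloud that contains a phase boundary. There one expects a surface-tension term of order $L^{d-1}$, which is absent from Eq.~(\ref{main}).

\appendix

\section{Bounds on the cluster measures}

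{\it Size of a loop.} Cut each leg of $X$ into the smallest number of time intervals on each of which the path has diameter at most $\sigma$. Let $q(X)$ be the total number of intervals. Then $j\le q$ and ${\rm diam}\,X\le\sigma q$. In the classical case $q=1$.

For Brownian motion on $[0,\beta]$, let $\tau_1,\tau_2,\dots$ be the successive times needed to move a distance $\sigma/2$. They are independent, positive and identically distributed, so for every $\theta>0$
\begin{equation}
{\rm Prob}(q>N)\le{\rm Prob}(\tau_1+\dots+\tau_N<\beta)\le e^{\theta\beta}\big(\mathbb Ee^{-\theta\tau_1}\big)^N .
\end{equation}
Since $\mathbb Ee^{-\theta\tau_1}\to0$ as $\theta\to\infty$, the constant $\Lambda=\mathbb Ee^{6q}$ is finite. Now cut a loop at time $j\beta/2$ and reverse its second half. The Cauchy--Schwarz inequality, the bound $2^{d/2}\lambda^{-d}$ on the heat kernel, and the independence of increments give
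\begin{equation}
\int e^{3q}dW^{j\beta}_{00}\le\int dx\Big(\int e^{3q}dW_{0x}^{j\beta/2}\Big)^2\le2^{d/2}\lambda^{-d}\Lambda^j .
\end{equation}
Therefore
\begin{equation}
Y(z_1)=\int(z_1e^{\beta B})^je^{3q}\,d|{\cal L}_0|
\end{equation}
is finite for small $z_1$ and tends to zero with $z_1$.

{\it One bond.} Let $g(X,X')=1-e^{-|U(X,X')|}$, and let $\ell(X,X')$ be the distance between the ranges of the two loops. For any nondecreasing function $w\ge0$ we claim that
\begin{equation}
\int g(X,X'+x)\,w\big(\ell(X,X'+x)\big)\,dx\le C_w\,q(X)q(X'), \label{bond}
\end{equation}
where, with $v_d$ the volume of the unit ball,
\begin{equation}
C_w=v_d(3\sigma)^dw(\sigma)+\beta\int_{|r|>\sigma}|u(r)|\,w(|r|)\,dr .
\end{equation}
To prove this, take two legs cut into $q_l$ and $q'_{l'}$ intervals. The common refinement has at most $q_lq'_{l'}$ intervals, and on each of them the difference of the legs moves by at most $2\sigma$. The set of $x$ for which some two legs come within $\sigma$ at equal times is thus covered by $q(X)q(X')$ balls of radius $3\sigma$. On that set we use $g\le1$ and $\ell\le\sigma$. Outside it we use $g\le\sum_{l,l'}\int_0^\beta|u|\,dt$, and we bound $\ell$ by the argument of $u$. This proves Eq.~(\ref{bond}).

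We write $C_1$ for the constant with $w=1$, and define
\begin{equation}
z_0=\sup\{z_1:\ C_1Y(z_1)<1\}>0 .
\end{equation}

{\it Sum over trees.} We use the tree-graph bound of Procacci and Yuhjtman \cite{PY}, in the form given by Ueltschi \cite{Ueltschi}. If $B_a\ge0$ and $\sum_{a<b\in I}U_{ab}\ge-\sum_{a\in I}B_a$ for every subset $I$, then
\begin{equation}
|\varphi|\le e^{\sum B_a}\sum_{\text{trees }T}\ \prod_{ab\in T}\big(1-e^{-|U_{ab}|}\big).
\end{equation}
Values $U_{ab}=+\infty$ are included by taking limits. Loops with $U(X_a)=\infty$ have zero weight. For the others, stability at each time shows that we may take $B_a=U(X_a)+\beta Bj_a$. Hence
\begin{equation}
|\varphi|\prod_ae^{-U(X_a)}\le e^{\beta Bn}\sum_T\prod_{ab\in T}g(X_a,X_b). \label{tree}
\end{equation}
For every spanning tree we also have
\begin{equation}
D\le\sigma\sum_aq_a+\sum_{ab\in T}\ell_{ab}. \label{diam}
\end{equation}

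Take $w(t)=(1+\delta t)^k$ under (U$_k$), or $w(t)=e^{\delta t}$ under (U$_a$). Both satisfy $w(t+t')\le w(t)w(t')$. Given $z_1<z_0$, choose $\delta$ so small that $w(\sigma q)\le e^q$ and $C_wY(z_1)<1$. Insert Eqs.~(\ref{tree}) and (\ref{diam}), and integrate over the starting points of the loops with Eq.~(\ref{bond}), beginning at the leaves. Each tree gives $C_w^{p-1}\prod_aq_a^{\deg a}$. For $p\ge2$, Cayley's formula yields
\begin{equation}
\sum_T\prod_aq_a^{\deg a}=q_1\cdots q_p\,(q_1+\dots+q_p)^{p-2}\le(p-2)!\prod_aq_ae^{q_a}.
\end{equation}
Since $qe^qw(\sigma q)\le e^{3q}$, we conclude that
\begin{equation}
\sum_nz_1^n\int w(D)\,d|M_n|\le\sum_{p\ge1}C_w^{p-1}Y(z_1)^p<\infty .
\end{equation}
This proves Eqs.~(\ref{Mk}) and (\ref{Ma}).

{\it Power-law tails.} Assume Eq.~(\ref{tail}). If $D>R$, then by Eq.~(\ref{diam}) either some $\sigma q_a$ or some $\ell_{ab}$ on the tree exceeds $R/2p$. There are fewer than $2p$ choices. Repeat the estimate with $w=1$, inserting the indicator of one choice. For a loop, use $qe^q\le e^{3q}e^{-q}$. For a bond, use Eq.~(\ref{bond}) with $w$ the indicator of $\ell>R/2p$. In either case we gain a factor $C(p/R)^\alpha$. The sum over $p$ still converges, and so for all $R>0$
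\begin{equation}
|M_n|(D>R)\le C\,z_1^{-n}R^{-\alpha}. \label{Mtail}
\end{equation}

\section{Bounds on the trap integrals}

Here $\nu$ may be any positive measure of mass $n\beta$ supported in $|y|\le D$. We write $\langle\cdot\rangle$ for the average with respect to $\nu/n\beta$, and set
\begin{equation}
S(x,\epsilon)=\int V(x+\epsilon y)\,\nu(dy),\qquad\Phi(\epsilon)=\int e^{-S}dx .
\end{equation}
Jensen's inequality gives $\Phi\le\zeta(n\beta)$ and $\int e^{-S/2}dx\le\zeta(n\beta/2)\le\zeta(\beta/2)$.

{\it Smooth traps.} Under (V$_k$), for $1\le s\le k$,
\begin{equation}
|\partial_\epsilon^sS|\le A_sD^s(n\beta+S). \label{dS}
\end{equation}
The chain rule then gives
\begin{equation}
|\partial_\epsilon^se^{-S}|\le CD^s(1+n\beta+S)^se^{-S}\le C(nD)^se^{-2S/3}.
\end{equation}
By Eq.~(\ref{dS}) with $s=1$, we have $S(x,\epsilon')\ge\frac34S(x,\epsilon)-\frac14n\beta$ whenever $A_1D|\epsilon'-\epsilon|\le\ln\frac43$. The derivatives are thus dominated, locally in $\epsilon$, by a multiple of $e^{-S(x,\epsilon)/2}$. Hence $\Phi\in C^k$, and Eq.~(\ref{Pk}) follows.

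{\it Analytic traps.} Let $t=\min(1/4,\theta/2\beta)$. Under (V$_a$), Eq.~(\ref{dS}) shows that $S(x,\epsilon+h)$ extends analytically to complex $h$ with $AD|h|\le t$. It differs there from $S(x,\epsilon)$ by at most $2t(n\beta+S(x,\epsilon))$. Hence $|e^{-S(x,\epsilon+h)}|\le e^{\theta n}e^{-S(x,\epsilon)/2}$. Cauchy's estimate and integration over $x$ give Eq.~(\ref{Pa}).

{\it Lipschitz traps.} Let $Z(y)=n\beta V(x+\epsilon y)$, so that $S=\langle Z\rangle$. Translation invariance of $dx$ gives $\int\langle e^{-Z}\rangle dx=\Phi(0)$, and therefore
\begin{equation}
\Phi(0)-\Phi(\epsilon)=\int dx\,\big\langle e^{-Z}-e^{-S}+(Z-S)e^{-S}\big\rangle .
\end{equation}
The quantity being averaged lies between $0$ and $\frac12(Z-S)^2e^{-\min(Z,S)}$.

Under (V$_L$), $\ln(1+V)$ is Lipschitz with constant $A$. If $An|\epsilon|D\le1/8$, both $Z$ and $S$ then differ from $n\beta V(x)$ by at most
\begin{equation}
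2An|\epsilon|D\,\beta(1+V(x))\le\beta(1+V(x))/4 .
\end{equation}
The integrand is thus at most $C(n\epsilon D)^2(1+V)^2e^{-3\beta V/4}$, which is integrable. If $An|\epsilon|D>1/8$, the bound $\Phi(0)\le\zeta(\beta)$ suffices. In both cases $0\le\Phi(0)-\Phi(\epsilon)\le C(n\epsilon D)^2$.

By Rademacher's theorem, $(Z-S)/\epsilon\to n\beta(y-\langle y\rangle)\cdot\nabla V(x)$ for almost every $x$. Dominated convergence now gives Eq.~(\ref{Plip}).

\section{Derivation of the nonlocal term}

Let $\epsilon>0$ and $|z|<z_1<z_0$, and define
\begin{equation}
E_\gamma=\frac{\Phi_\gamma(\epsilon)+\Phi_\gamma(-\epsilon)}2-\sum_{2i\le k}\Phi_\gamma^{(2i)}(0)\frac{\epsilon^{2i}}{(2i)!}.
\end{equation}
Since $F$ is even, $F-\sum_{2i\le k}F_{2i}\epsilon^{2i}=\sum_nz^n\int E_\gamma\,dM_n$. Equation (\ref{Pk}) gives
\begin{equation}
|E_\gamma|\le Cn^{k+2}\min\{(\epsilon D)^{k+2},(\epsilon D)^k\}. \label{Ebound}
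\end{equation}
We integrate this over dyadic ranges of $D$, using Eq.~(\ref{Mtail}) and $k<\alpha<k+2$. The result is $\epsilon^{-\alpha}\int|E_\gamma|\,d|M_n|\le Cn^{k+2}z_1^{-n}$, so the limit $\epsilon\to0$ may be taken separately for each $n$. The same estimate shows that clusters with $\epsilon D$ outside $[\delta,1/\delta]$ contribute at most $C_n(\delta^{k+2-\alpha}+\delta^{\alpha-k})$ to this integral. We therefore fix $n$ and $0<\delta<1$, and keep only $\delta\le\epsilon D\le1/\delta$. There $E_\gamma$ is bounded.

Expand $\varphi$ into its finitely many graphs. At fixed $n$, stability gives $e^{-U(X_a)}\le C_n$ and $|f_{ab}|\le C_n\,g(X_a,X_b)\le C_n$. Each graph can thus be estimated, as in Appendix A, along any one of its spanning trees.

Call a loop large if $\sigma q>\epsilon^{-1/2}$, and a bond long if $\ell>\epsilon^{-1/2}$. Configurations with a large loop have weight $O(e^{-c\epsilon^{-1/2}})$. If there is no large loop and $\epsilon$ is small, the condition $\epsilon D\ge\delta$ forces a bond with $\ell\ge\delta/(2n\epsilon)$. If there is also a second long bond, we choose a spanning tree that contains both. By Eq.~(\ref{bond}) the weight is then $O(\epsilon^{\alpha}\epsilon^{\alpha/2})$. All these configurations are negligible compared with $\epsilon^\alpha$.

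In the remaining configurations there is exactly one long bond. Removing it disconnects the graph, for otherwise $D\le2n\epsilon^{-1/2}<\delta/\epsilon$. The two parts have $p_1$ and $p_2$ loops, $n_1$ and $n_2$ particles, and diameters at most $2n\epsilon^{-1/2}$. Summing over the ways of dividing the labels between them replaces $1/p!$ by $1/(2\,p_1!\,p_2!)$.

By translation invariance we may start the first part at $0$ and the second at $y/\epsilon$. Their relative position is integrated with $\epsilon^{-d}dy$. Since $|\epsilon D-|y||\le4n\epsilon^{1/2}$, the variable $y$ stays in a compact set that excludes the origin. We sum over the two ends of the long bond and use Eq.~(\ref{tail}). Uniformly over these configurations,
\begin{equation}
\epsilon^{-d-\alpha}\sum_{a\in\text{part }1}\ \sum_{b\in\text{part }2}f_{ab}\ \longrightarrow\ \beta\kappa\,n_1n_2\,|y|^{-d-\alpha}.
\end{equation}

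The quantity $E_\gamma$ depends only on the image of $\nu$ under the dilation by $\epsilon$. This image is concentrated within $O(\epsilon^{1/2})$ of the two points $0$ and $y$, with masses $n_1\beta$ and $n_2\beta$. The Taylor terms in $E_\gamma$ are polynomials in its moments, so they converge. The terms $\Phi_\gamma(\pm\epsilon)$ converge by dominated convergence, since $\ln(1+V)$ is Lipschitz. Hence $E_\gamma$ tends to $E_{n_1n_2}(y)$, defined as the even part of
\begin{equation}
y\mapsto\int e^{-n_1\beta V(x)-n_2\beta V(x+y)}dx
\end{equation}
minus the Taylor polynomial of degree $k$ of that even part.

As $\epsilon\to0$, the restrictions on loops and bonds inside each part disappear. By dominated convergence, graph by graph, the two parts give the total masses $b_{n_1}$ and $b_{n_2}$. Letting $\epsilon\to0$ and then $\delta\to0$, we obtain
\begin{equation}
\lim_{\epsilon\to0}\epsilon^{-\alpha}\int E_\gamma\,dM_n=\frac{\beta\kappa}2\sum_{n_1+n_2=n}n_1b_{n_1}\,n_2b_{n_2}\int\frac{E_{n_1n_2}(y)}{|y|^{d+\alpha}}\,dy .
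\end{equation}
The bound (\ref{Ebound}) also holds for $E_{n_1n_2}$, with $|y|$ in place of $\epsilon D$. We may therefore multiply by $z^n$ and sum under the integral. The numerator becomes ${\cal C}(y)-{\cal C}_k(y)$, which proves Eq.~(\ref{nonlocal}).

\end{document}
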